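# A short proof of the Sturm–Liouville theorem for quadratic operator pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhtayev and Zumbrun counted the positive eigenvalues of the matrix pencil $y''+Vy=\lambda f_1y+\lambda^2f_2y$ on the line and on half-lines, in terms of conjugate points and a Maslov index. We prove their three counting theorems together, under weaker hypotheses. The min–max principle reduces the problem to a single value of $\lambda$. Truncated solutions then give a lower bound for the count, and Jacobi's identity gives the matching upper bound. We also determine which endpoint convention their half-line formula requires.

## 1. The theorem

For a square matrix $A$, write $\operatorname{nul}A=\dim\ker A$. If $A$ is Hermitian, $\operatorname{Mor}A$ is its number of negative eigenvalues. We write $\langle a,b\rangle=b^*a$ on $\mathbb C^n$ and $\|\cdot\|$ for the $L^2$ norm.

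Consider
$$
y''=Q_\lambda(x)y,\qquad Q_\lambda=\lambda f_1+\lambda^2f_2-V,\qquad y(x)\in\mathbb C^n, \tag{1}
$$
on an interval $\Omega$, in three cases.

- **Line:** $\Omega=\mathbb R$.
- **Dirichlet:** $\Omega=(-\infty,L)$, with $y(L)=0$.
- **Robin:** $\Omega=(-\infty,0]$, with $y'(0)=C_\lambda y(0)$, where $C_\lambda=c+\phi(\lambda)$.

The finite endpoint belongs to $\Omega$ only in the Robin case. We assume:

**(H)** The matrices $V,f_1,f_2$ are Hermitian, bounded and continuous on $\overline\Omega$. They satisfy $f_1\ge0$ and $f_2\ge\delta>0$, and $V\le-\kappa<0$ outside a bounded set. In the Robin case, $C_\lambda$ is Hermitian, continuously differentiable and nonincreasing for $\lambda\ge0$.

The assumptions of [SZ] imply (H). These are (A1) and (A2) in the Robin case, and (A4) in the other two. Only the sign of $V$ needs comment. If a limit $V_\pm$ had an eigenvalue $\mu^2\ge0$, then $\lambda=0$ would solve $\det(-\mu^2+V_\pm-\lambda f_{1\pm}-\lambda^2f_{2\pm})=0$, which those assumptions exclude.

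Let $\nu(\lambda)$ be the dimension of the space of $H^2$ solutions of (1) that satisfy the boundary condition. The spectral count is
$$
\mathcal N(\lambda)=\sum_{\mu>\lambda}\nu(\mu).
$$
We show in §4 that positive eigenvalues are semisimple, so algebraic multiplicities give the same count.

Fix $\lambda\ge0$, and write $Q=Q_\lambda$ and $C=C_\lambda$. The solutions of (1) that lie in $H^1$ near $-\infty$ form an $n$-dimensional space (Lemma 1). Let the columns of $X(x)$ be a basis of it. Then $\binom{X}{X'}$ is a frame for the unstable subspace $E^u_-(x,\lambda)$ of [SZ]. Its intersection with the Dirichlet subspace $\{0\}\times\mathbb C^n$ has dimension $\operatorname{nul}X(x)$. The points where $X$ is singular are the *conjugate points*. Put
$$
m=\sum_{t\in\Omega}\operatorname{nul}X(t),
$$
and, in the Robin case,
$$
G=X'-CX,\qquad B=X^*G .
$$
The matrix $B$ is Hermitian by Lemma 1.

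**The Maslov index.** In the Robin case, suppose that the coefficients have limits at $-\infty$, and put
$$
S=\sqrt{\lambda f_{1-}+\lambda^2f_{2-}-V_-},
$$
$$
W(X,Y;C)=-(X+iY)(X-iY)^{-1}(I-iC)(I+iC)^{-1}.
$$
Then $W(x)=W(X(x),X'(x);C)$ extends to a continuous unitary path on $[-\infty,0]$ (see §6).

Choose $-\infty=x_0<\dots<x_r=0$ and $\epsilon_l\in(0,\pi)$ such that $-e^{\pm i\epsilon_l}$ are not eigenvalues of $W(x)$ for $x\in[x_{l-1},x_l]$. Let $d(x,\epsilon)$ count the eigenvalues $-e^{i\theta}$ of $W(x)$ with $0\le\theta<\epsilon$. Following [SZ, §2], set
$$
\operatorname{Mas}=\sum_{l=1}^r\big(d(x_l,\epsilon_l)-d(x_{l-1},\epsilon_l)\big). \tag{2}
$$
Define $\operatorname{Mas}^\circ$ in the same way using $0<\theta<\epsilon$. These are the two usual endpoint conventions for the Maslov index of $E^u_-(\cdot,\lambda)$ relative to the graph of $C$.

**Theorem.** *Assume (H), and let $\lambda\ge0$. Then $\mathcal N(\lambda)$ and $m$ are finite, and the following hold.*

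*(a) In the line and Dirichlet cases, $\mathcal N(\lambda)=m$.*

*(b) In the Robin case, $\mathcal N(\lambda)=m+\operatorname{Mor}B(0)$.*

*(c) In the Robin case, if the coefficients have limits at $-\infty$, then*
$$
\mathcal N(\lambda)=-\operatorname{Mas}+\operatorname{Mor}(S-C). \tag{3}
$$
*Equivalently,*
$$
\mathcal N(\lambda)=-\operatorname{Mas}^\circ-\nu(\lambda)+\operatorname{Mor}(S-C)+\operatorname{nul}(S-C). \tag{4}
$$

Part (a) contains Theorems 1.2 and 1.3 of [SZ], and (4) is their Theorem 1.1. No nondegeneracy is assumed. In particular, $\lambda$ may be an eigenvalue, and the endpoint may be a conjugate point.

**The endpoint convention.** The definition printed in [SZ] is $\operatorname{Mas}$. The proof there, however, counts counterclockwise departures from $-1$, which is the convention $\operatorname{Mas}^\circ$. The two agree exactly when $\nu(\lambda)=\operatorname{nul}(S-C)$. In general, their Theorem 1.1 must be read with $\operatorname{Mas}^\circ$.

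For example, take $n=1$, $\lambda=0$ and
$$
f_1=f_2=1,\qquad V=-1-3e^{-|x|}-e^{-2|x|},\qquad C_\lambda=2-\lambda .
$$
These data satisfy (A1) and (A2). Here $X=\exp(x+e^x)$, so $X'/X=1+e^x$ increases from $S=1$ to $C=2$. Thus $\nu(0)=1$, $\operatorname{Mas}=1$ and $\operatorname{Mas}^\circ=0$. Both (3) and (4) give $\mathcal N(0)=0$. Using $\operatorname{Mas}$ in (4) would give $-1$.

## 2. Previous proofs and what is new

The proof in [SZ] uses homotopy invariance of the Maslov index around rectangles in the $(x,\lambda)$-plane. It reaches the whole line by an Evans function limit, following Beck et al. [B+] and Sandstede and Scheel. Howard and Sukhtayev [HS] later developed a renormalized oscillation theory for much more general singular pencils, also through the Maslov index.

A second route is to combine a variational principle for operator functions, such as that of Eschwé and Langer [EL], with a Morse index theorem for the linear problem. Matrix oscillation theory on infinite intervals goes back at least to Rofe-Beketov and Khol'kin [RK]. Recent index theorems for the line and half-line are due to Hu, Portaluri, Wu and Xing [HPWX], Yang and Xing [YX], and Ou and Zhang [OZ]. They include analogues of (a), (b) and (3) for a wider class of linear Sturm–Liouville operators. The most recent proof, [OZ], builds on the formulas of [HPWX] and uses Hörmander and triple indices and a perturbation argument. On compact intervals, the familiar variational proofs follow the index as the interval grows [U, PW].

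**What is new** is a direct proof of all three pencil theorems that invokes no index or oscillation theorem. It uses the solution matrix $X$ at one value of $\lambda$ only, and it never compares spectra on different intervals. The whole line needs no extra argument.

| Ingredient in [SZ] | Replacement here |
|---|---|
| Exponential dichotomies and Fredholm theory of the pencil | An orthogonal projection and Poincaré's inequality |
| Eigenvalue bounds, $\lambda$-derivatives of frames, monotonicity of the matrix square root | Inequality (7) and min–max |
| Two Maslov rectangles, a rotation lemma and crossing forms | Two dimension counts, and the inequality $R'\le Q$ for part (c) |
| Convergence of Evans functions as $L\to\infty$ | Density of test functions |

The proof also removes the $L^1$ convergence and analyticity assumptions of [SZ], and the strict signs of $f_1$ and $\phi'$. Parts (a) and (b) need no limits at infinity.

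The individual devices are classical. The eigenvalue curves in §4 are standard for operator functions; compare [EL]. Truncated solutions are Morse's broken Jacobi fields, and they serve as trial functions in scalar oscillation theory [GST]. Making a form nonnegative by finitely many linear constraints is the idea of the natural isoperimetric conditions of Birkhoff and Hestenes [BH]. I claim no priority for the compact-interval version of §5; see also [H] and Osborn's concise proof [O]. Section 6 uses matrix Prüfer angles [A] to prove a special case of the change-of-boundary-condition formula in [Du].

Beyond basic facts about linear ODEs and Sobolev spaces, we use two textbook results: the min–max principle and the continuous labelling of eigenvalues along a path of matrices. Each is stated where it is used.

## 3. The decaying solutions

For $t\in\overline\Omega$ and $u,w\in H^1(-\infty,t)$, put
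$$
p_t(u,w)=\int_{-\infty}^t\big(\langle u',w'\rangle+\langle Qu,w\rangle\big)\,dx .
$$
For any form $p$, we write $p[u]=p(u,u)$.

**Lemma 1.** *The solutions of (1) that lie in $H^1$ near $-\infty$ form an $n$-dimensional space, and $X$ is invertible near $-\infty$. For all $t\in\overline\Omega$, $k\in\mathbb C^n$ and $w\in H^1(-\infty,t)$,*
$$
p_t(Xk,w)=\langle X'(t)k,w(t)\rangle, \tag{5}
$$
$$
X(t)^*X'(t)=X'(t)^*X(t),\qquad \ker X(t)\cap\ker X'(t)=\{0\}. \tag{6}
$$
*The matrix $R=X'X^{-1}$ is Hermitian wherever it is defined. If the coefficients have limits at $-\infty$, then $R(t)\to S$ as $t\to-\infty$.*

*Proof.* Take $t$ so negative that $Q\ge\kappa$ on $(-\infty,t]$. Then $p_t$ is an inner product on $H^1(-\infty,t)$, equivalent to the usual one. The solutions of (1) in this space form the $p_t$-orthogonal complement of $H_0^1=\{u:u(t)=0\}$. So for each $\xi\in\mathbb C^n$ there is exactly one such solution with value $\xi$ at $t$, and it minimizes $p_t[u]$ subject to $u(t)=\xi$. This proves the first sentence.

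For arbitrary $t$, (5) is integration by parts. There is no term at $-\infty$, since $X'k$ and $w$ both lie in $H^1$. Taking $w=Xk$ shows that $\langle X^*X'k,k\rangle$ is real for every $k$. Hence $X^*X'$ and $R$ are Hermitian. The second part of (6) is uniqueness for the initial value problem.

Finally, for very negative $t$,
$$
\langle R(t)\xi,\xi\rangle=\min\{p_t[u]:u(t)=\xi\}.
$$
This minimum is monotone in $Q$. For a constant potential $A>0$ we have $X=e^{x\sqrt A}$ and $R=\sqrt A$. Therefore, for each $\epsilon\in(0,\kappa)$ and all sufficiently negative $t$,
$$
\sqrt{S^2-\epsilon I}\le R(t)\le\sqrt{S^2+\epsilon I}.
$$
Let $\epsilon\to0$. ∎

## 4. Reduction to one quadratic form

Let $\mathcal H$ be the closure of $C_c^\infty(\Omega)$ in $H^1$. In the three cases it is $H^1(\mathbb R)$, $H_0^1(-\infty,L)$ and $H^1(-\infty,0)$, respectively. On $\mathcal H$, define
$$
q_\lambda(u,w)=\int_\Omega\big(\langle u',w'\rangle+\langle Q_\lambda u,w\rangle\big)\,dx-\langle C_\lambda u(0),w(0)\rangle ,
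$$
where the last term is present only in the Robin case.

**Lemma 2.** *For $\lambda\ge0$, the count $\mathcal N(\lambda)$ is finite, and:*

*(i) $q_\lambda$ is negative definite on some subspace of $C_c^\infty(\Omega)$ of dimension $\mathcal N(\lambda)$;*

*(ii) every subspace of $\mathcal H$ on which $q_\lambda\le0$ has dimension at most $\mathcal N(\lambda)+\nu(\lambda)$.*

*Proof.* By (H),
$$
q_\mu[u]-q_\lambda[u]\ge\delta(\mu^2-\lambda^2)\|u\|^2\qquad(\mu\ge\lambda\ge0). \tag{7}
$$
Using $q_\lambda\ge q_0$ and, in the Robin case, $|u(0)|^2\le2\|u\|\|u'\|$, we obtain a constant $K$ with
$$
\|u\|_{H^1}^2\le2q_\lambda[u]+K\|u\|^2 . \tag{8}
$$
So $q_\lambda$ is closed and bounded below in $L^2$. The kernel of its self-adjoint operator is $\{u\in\mathcal H:q_\lambda(u,\cdot)=0\}$. By integration by parts, this is the space of $H^2$ solutions of (1) satisfying the boundary condition. It has dimension $\nu(\lambda)$.

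Set
$$
e_j(\lambda)=\inf_{\substack{F\subset\mathcal H\\ \dim F=j}}\ \max_{u\in F,\ \|u\|=1}q_\lambda[u].
$$
The min–max principle [Da, §4.5] says that the $e_j$ lying strictly below $\lim_j e_j$ are exactly the eigenvalues of the operator below that limit, repeated with multiplicity.

We check that this limit is positive. Take a compact interval in $\overline\Omega$ outside which $V\le-\kappa$, with right endpoint $0$ in the Robin case. Divide it into pieces of length at most $h$, where $h^{-2}\ge\kappa+\sup|V|$. If $u$ vanishes at the endpoints of all the pieces, then $\int|u'|^2\ge h^{-2}\int|u|^2$ on each piece, and so $q_\lambda[u]\ge\kappa\|u\|^2$. These are finitely many linear conditions on $u$. Hence $e_j(\lambda)\ge\kappa$ for large $j$, and
$$
\nu(\lambda)=\#\{j:e_j(\lambda)=0\}. \tag{9}
$$

Each $e_j$ is continuous. Indeed, $|q_\mu[u]-q_\lambda[u]|\le\omega\|u\|_{H^1}^2$, where $\omega\to0$ as $\mu\to\lambda$. By (8), for $\|u\|=1$,
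$$
(1-2\omega)q_\lambda[u]-K\omega\le q_\mu[u]\le(1+2\omega)q_\lambda[u]+K\omega .
$$
These inequalities pass to $e_j$ once $\omega<1/2$.

By (7), each $e_j$ is also strictly increasing and tends to $+\infty$. It therefore has exactly one zero in $(\lambda,\infty)$ if $e_j(\lambda)<0$, and none otherwise. Summing (9) over $\mu>\lambda$ gives
$$
\mathcal N(\lambda)=\#\{j:e_j(\lambda)<0\}<\infty. \tag{10}
$$

By (10), $q_\lambda$ is negative definite on a subspace of $\mathcal H$ of dimension $\mathcal N(\lambda)$. Approximating a basis by test functions keeps its $q_\lambda$-Gram matrix negative definite, which proves (i). If $q_\lambda\le0$ on a $j$-dimensional subspace, then $e_j(\lambda)\le0$. So (9) and (10) give (ii). ∎

**Semisimplicity.** Let $y_0$ be an eigenfunction at $\mu>0$, and let a dot denote $\partial_\lambda$. The next vector $y_1\in\mathcal H\cap H^2$ of a Jordan chain would satisfy $y_1''=Q_\mu y_1+\dot Q_\mu y_0$. In the Robin case it would also satisfy $y_1'(0)=C_\mu y_1(0)+\dot C_\mu y_0(0)$. Integration by parts would then give
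$$
0=q_\mu(y_1,y_0)=-\int_\Omega\langle\dot Q_\mu y_0,y_0\rangle\,dx+\langle\dot C_\mu y_0(0),y_0(0)\rangle\le-2\mu\delta\|y_0\|^2,
$$
with the boundary term only in the Robin case. This is impossible.

## 5. Two dimension counts: proof of (a) and (b)

From now on $\lambda$ is fixed, and we write $q,\mathcal N,\nu$. Put $b=\operatorname{Mor}B(0)$ in the Robin case and $b=0$ otherwise. We must show that $\mathcal N=m+b$. Both inequalities use the following consequence of (6):
$$
X(t)k=0\quad\Longrightarrow\quad X'(t)k\perp\operatorname{ran}X(t). \tag{11}
$$

### The lower bound

For each interior point $t$ of $\Omega$, define the space of truncated solutions
$$
Z_t=\{\mathbf 1_{(-\infty,t]}\,Xk:\ k\in\ker X(t)\}\subset\mathcal H .
$$
We also choose a space $Z_*\subset\mathcal H$ of untruncated solutions $Xk$ on which $q\le0$.

- In the line and Dirichlet cases, let $Z_*$ be the eigenspace at $\lambda$. Its dimension is $\nu$.
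- In the Robin case, (5) gives $q[Xk]=\langle B(0)k,k\rangle$. Let $k$ range over the nonpositive spectral subspace of $B(0)$. Since $B=X^*G=G^*X$, the kernel of $B(0)$ contains both $\ker X(0)$ and $\ker G(0)$. These meet trivially by (6), and $\operatorname{nul}G(0)=\nu$. Thus $\dim Z_*\ge b+\operatorname{nul}X(0)+\nu$.

The sum $Z=Z_*+\sum_tZ_t$ is direct. Indeed, the derivative of a nonzero element of $Z_t$ jumps at $t$ by $-X'(t)k\ne0$, while elements of all the other summands are $C^1$ near $t$. In every case, therefore,
$$
\dim Z\ge m+b+\nu .
$$

Let $z=\mathbf 1_{(-\infty,t]}Xk\in Z_t$. Let $w$ lie in $Z_*$, or in $Z_s$ with $s\ge t$. Then $w(t)\in\operatorname{ran}X(t)$, so (5) and (11) give
$$
q(z,w)=\langle X'(t)k,w(t)\rangle=0 .
$$
Thus the summands are mutually $q$-orthogonal, and $q$ vanishes on each $Z_t$. Hence $q\le0$ on $Z$. Lemma 2(ii) now gives
$$
m+b\le\mathcal N .
$$
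In particular, there are only finitely many conjugate points.

### The upper bound

**Lemma 3.** *If $u\in C_c^\infty(\Omega)$ and $u(t)\in\operatorname{ran}X(t)$ for every $t\in\Omega$, then $u=Xv$ for a unique $v\in C_c^1(\Omega)$.*

*Proof.* Since $X$ is invertible off a finite set, it suffices to find a $C^1$ solution $v$ near each conjugate point $t$. Note that if $g$ is $C^2$ and $g(t)=0$, then
$$
\frac{g(x)}{x-t}=\int_0^1g'(t+s(x-t))\,ds
$$
is $C^1$. Let $P$ be the orthogonal projection onto $\ker X(t)$. Then
$$
A(x)=X(x)+\frac{X(x)P}{x-t}
$$
is $C^1$, and $A(t)=X(t)+X'(t)P$. By (11), these last two summands have orthogonal ranges. So $A(t)k=0$ forces $X(t)k=0$, hence $Pk=k$ and $X'(t)k=0$. By (6), $k=0$. Thus $A$ is invertible near $t$.

Write $u(t)=X(t)k_0$ and $u-Xk_0=(x-t)w$, with $w\in C^1$. Then
$$
v=k_0+\big((x-t)I+P\big)A^{-1}w
$$
is $C^1$ near $t$, and $Xv=Xk_0+(x-t)w=u$. ∎

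Let $F$ be the negative subspace from Lemma 2(i). The requirement $u(t)\in\operatorname{ran}X(t)$ imposes $\operatorname{nul}X(t)$ linear conditions. The functions in $F$ that satisfy it for all $t\in\Omega$ therefore form a subspace $F_0$ with
$$
\dim F_0\ge\mathcal N-m .
$$

For $u=Xv\in F_0$, the equations $X''=QX$ and $X^*X'=X'^*X$ give Jacobi's identity
$$
|u'|^2+\langle Qu,u\rangle=|Xv'|^2+\frac{d}{dx}\langle X'v,Xv\rangle .
$$
Integrating, we obtain
$$
q[u]=\|Xv'\|^2+\langle B(0)v(0),v(0)\rangle ,
$$
where the last term is present only in the Robin case.

Now $q[u]<0$ for every nonzero $u\in F_0$. In the line and Dirichlet cases, this forces $F_0=\{0\}$. In the Robin case, it forces the linear map $u\mapsto v(0)$ to be injective, with $B(0)$ negative definite on its image. In every case $\dim F_0\le b$, so
$$
\mathcal N\le m+b .
$$
This proves (a) and (b). ∎

## 6. The Maslov form of the count: proof of (c)

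By (b), formula (3) is equivalent to
$$
\operatorname{Mas}+\operatorname{Mor}B(0)-\operatorname{Mor}(S-C)=-m. \tag{12}
$$
This is a statement about one path of matrices.

**Preliminaries.** Suppose that $X^*Y$ and $C$ are Hermitian and that $\ker X\cap\ker Y=\{0\}$. Then
$$
(X\pm iY)^*(X\pm iY)=X^*X+Y^*Y>0,
$$
so $W(X,Y;C)$ is defined and unitary. The identity
$$
(I+iC)(X-iY)-(I-iC)(X+iY)=-2i(Y-CX)
$$
gives
$$
\operatorname{nul}\big(W(X,Y;C)+I\big)=\operatorname{nul}(Y-CX). \tag{13}
$$
Near $-\infty$ we have $W(X,X';C)=W(I,R;C)$. By Lemma 1, the path extends continuously to $-\infty$. At that endpoint we read $(X,X')$ as $(I,S)$, so that $G=B=S-C$ there.

The eigenvalues of a continuous path of matrices can be labelled continuously [K, Ch. II, Theorem 5.2]. For a unitary path, write them as $-e^{i\theta_j(x)}$, with each $\theta_j$ real and continuous. Then
$$
d(x,\epsilon)=\sum_j\left(\Big\lfloor\frac{\theta_j(x)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\theta_j(x)-\epsilon}{2\pi}\Big\rfloor\right).
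$$
For $\epsilon=\epsilon_l$, the second floor is constant on $[x_{l-1},x_l]$. So for any admissible partition, the sum (2) equals
$$
\Theta(0)-\Theta(-\infty),\qquad\text{where }\ \Theta(x)=\sum_j\Big\lfloor\frac{\theta_j(x)}{2\pi}\Big\rfloor. \tag{14}
$$

**Step 1: absorb $C$ into the frame.** For $0\le s\le1$, put
$$
W_s=W\big(X,\,X'-sCX;\,(1-s)C\big).
$$
This is continuous on $[0,1]\times[-\infty,0]$. By (13), the multiplicity of $-1$ as an eigenvalue of $W_s(x)$ is $\operatorname{nul}G(x)$, which does not depend on $s$.

By compactness, a choice of $x_l,\epsilon_l$ admissible for one $s$ remains admissible for nearby $s$. Each count in (2) is then unchanged. No eigenvalue crosses $-e^{i\epsilon_l}$, and none reaches or leaves $-1$, because the multiplicity there is constant. So the sum (2) is independent of $s$.

We may therefore compute $\operatorname{Mas}$ from $W_1=-U$, where
$$
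U=(X+iG)(X-iG)^{-1}.
$$
From now on, $e^{i\theta_j(x)}$ are the eigenvalues of $U(x)$.

**Step 2: express $\operatorname{Mor}B$ by the angles.** Direct multiplication gives
$$
U+I=2X(X-iG)^{-1},\qquad (X-iG)^*\,\frac{U-U^*}{2i}\,(X-iG)=2B .
$$
By the first identity, exactly $\operatorname{nul}X(x)$ of the angles $\theta_j(x)$ are odd multiples of $\pi$. By the second, exactly $\operatorname{Mor}B(x)$ of them have $\sin\theta_j(x)<0$. Consequently,
$$
T(x):=\Theta(x)+\operatorname{Mor}B(x)=\sum_j\Big\lceil\frac{\theta_j(x)-\pi}{2\pi}\Big\rceil. \tag{15}
$$
In particular, $T$ is locally constant away from the conjugate points.

**Step 3: compute the jumps of $T$.** Away from the conjugate points, the numbers $\tan(\theta_j/2)$ are the eigenvalues of $GX^{-1}=R-C$. There $R$ satisfies
$$
R'=Q-R^2\le Q .
$$
Let $t$ be a conjugate point. Integrating this inequality shows that $R(x)$ is bounded above as $x\uparrow t$. If $t<0$, it also shows that $R(x)$ is bounded below as $x\downarrow t$.

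Suppose that $\theta_j(t)$ is an odd multiple of $\pi$. Then $|\tan(\theta_j(x)/2)|\to\infty$ as $x\to t$. By the bounds just found, the tangent tends to $-\infty$ from the left and to $+\infty$ from the right. So $\theta_j(x)>\theta_j(t)$ just before $t$, and $\theta_j(x)<\theta_j(t)$ just after $t$.

The corresponding term of (15) therefore drops by one on arrival at $t$, and does not change on departure. At $t=0$, only the arrival occurs. There are $\operatorname{nul}X(t)$ such terms, so
$$
T(0)-T(-\infty)=-\sum_{t\le0}\operatorname{nul}X(t)=-m .
$$
By (14) and (15), this is (12). Formula (3) follows.

Finally, the counts defining $\operatorname{Mas}$ and $\operatorname{Mas}^\circ$ differ at each $x$ by $\operatorname{nul}(W(x)+I)=\operatorname{nul}G(x)$. The difference of the two sums telescopes:
$$
\operatorname{Mas}-\operatorname{Mas}^\circ=\nu-\operatorname{nul}(S-C).
$$
Substituting this into (3) gives (4). ∎
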